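\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{subroutine}{Subroutine}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bias}{\operatorname{bias}}
\newcommand{\layer}{\mathcal{S}}

\title{From Local Queries to Majority}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that $\Theta((n/k)\log k)$ adaptive queries are necessary and sufficient to find the majority color of $n$ two-colored items, when each query is an arbitrary yes-or-no question about $k$ items and $n\ge k\log k$. This closes a gap of $\log k$ left open by Posobin, and extends to adaptive algorithms a non-adaptive lower bound of Lecomte, Ramakrishnan, and Tan. We also prove the same bound for randomized algorithms with bounded error when $k\le n^{1-\varepsilon}$, and show that the condition $n\ge k\log k$ is nearly the best possible.
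\end{abstract}

\section{Introduction}

Many questions in query complexity ask how often small parts of an input must be examined in order to learn something about the whole. A standard example is to find the majority among $n$ black and white items. For queries that compare two items, the exact answer is known~\cite{SW}. De Marco and Kranakis~\cite{DK} allowed queries that return the \emph{discrepancy} of $k$ items, the difference in size between their two color classes. Eppstein and Hirschberg~\cite{EH} showed that, for $n$ large relative to $k$, the optimal number of such queries is $\Theta(n/k)$.

A discrepancy takes about $\log k$ bits to write down. Posobin~\cite{Pos}, motivated in part by this work, asked what happens when each answer is a single bit. His \emph{threshold queries} ask whether a set of at most $k$ items contains at least $t$ black items, where $t$ is either chosen by the algorithm or fixed at half the size of the set. For both versions he gave algorithms using $O((n/k)\log k)$ queries. He proved a lower bound of $\lceil n/k\rceil$, and left the gap as an open problem.

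Lecomte, Ramakrishnan, and Tan~\cite{LRT} allowed arbitrary Boolean functions of $k$ items as queries. They proved a lower bound of $\Omega((n/k)\log\min(k,n/k))$ for deterministic algorithms that choose all their queries in advance. Their proof fixes the answers to the queries that do not involve a given item. This fails for an adaptive algorithm, because changing one answer may change every later query. For $k$ of order $\sqrt{n\log n}$, the adaptive bound would have followed from a conjectured lower bound of $2^{\Omega(\sqrt{n\log n})}$ on depth-three circuits for majority. However, Lecomte and Ramakrishnan~\cite{LR} recently refuted that conjecture. We know of no published lower bound for adaptive algorithms that improves on the order $n/k$.

In this work we show that the factor of $\log k$ is necessary, even for adaptive algorithms with arbitrary queries, and even with randomization.

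Our argument has parallels with two ideas of Eppstein and Hirschberg. Their lower bounds track the components of the graph that joins each query to its items. Different components can be colored independently, so an algorithm cannot stop while their discrepancies can still swing the outcome. Their upper bounds swap a single item into or out of a set and compare the two discrepancies. We restore components to a connected query graph by giving away the colors of most items, and then move a single item from one component to another. The discrepancies must be pinned down wherever this item is placed, and yet its color is almost unknown. This forces the two components to be coordinated more closely than the few queries reading that item could have arranged.

Two ingredients come from earlier work. Separating the items by labeling the queries goes back to lower bounds for branching programs~\cite{AM,BPRS}. The entropy count in Lemma~\ref{lem:bias}, and the idea that an unbiased item lets one shift the number of black items, are from~\cite{LRT}.

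\subsection{Notational conventions and problem statement}

Logarithms are binary, $[n]=\{1,\dots,n\}$, and $2\le k\le n$. We write $N=n/k$ and $h=\lceil n/2\rceil$.

An input is a vector $x\in\{0,1\}^n$, with $1$ standing for black. Its restriction to a set $S$ of items is $x_S$, and its \emph{weight} $|x|$ is its number of ones. Knowing $|x_S|$ is the same as knowing the signed discrepancy of $S$, and we work with weights. The \emph{majority problem} is to decide whether $|x|\ge h$. The \emph{middle layer} is $\layer=\{x:|x|=h\}$, and $|\layer|\ge 2^n/(n+1)$.

A \emph{query} consists of a set $S$ of at most $k$ items, which it \emph{reads}, and a Boolean function of $x_S$. A deterministic algorithm is a binary decision tree of queries. A randomized algorithm is a distribution over such trees.

\subsection{New results}

Splitting the items into blocks of size $k$ and finding the weight of each block solves the problem with $\lceil N\rceil\lceil\log(k+1)\rceil$ queries~\cite{Pos}. We compare this with the following bounds.
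\begin{itemize}
\item Every deterministic or zero-error algorithm needs at least $\frac1{64}N\min(\log k,N)$ queries, even on average over the middle layer. So the complexity is $\Theta(N\log k)$ whenever $n\ge k\log k$. For $k=n^{1-o(1)}$ this is new even for non-adaptive algorithms.
\item With threshold queries, the deterministic lower bound $\Omega(N\log k)$ holds for all $k\le n/4$. Thus both of Posobin's algorithms are optimal up to a constant factor.
\item Every randomized algorithm with error at most $1/3$ needs $\Omega(N\log\min(k,N))$ queries. So the randomized complexity is $\Theta(N\log k)$ for $k\le n^{1-\varepsilon}$, for each fixed $\varepsilon>0$.
\item With arbitrary queries, $o(N\log k)$ queries suffice when $N=o(\log n/(\log\log n)^2)$. So the range in the first result cannot be enlarged by much.
\end{itemize}

\section{Upper bounds for small $n$}

Suppose that $n$ is large and $N\le\log n/(\log\log n)^2$. We adapt the sum-of-squares test that Chandra, Furst, and Lipton~\cite{CFL} derived from Behrend's construction~\cite{Beh}. Split the items into $g=O(N)$ blocks of size at most $k/2$, so that one query can read any two blocks. Put
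\[
e=\lceil\log g\rceil,\qquad s=e+\bigl\lceil\sqrt{(\log n)/N}\bigr\rceil,\qquad q=2^s,\qquad d=\lceil\log(k+1)/s\rceil ,
\]
and write the weight of each block with $d$ digits in base $q$.

\begin{subroutine} to decide whether $|x|\ge h$:
\begin{enumerate}
\item Query the top $e$ bits of every digit. Subtract their total contribution from $h$, giving $h'$. Let $r_{bt}<q/g$ be what remains of digit $t$ of block $b$.
\item If $h'\le0$ answer yes, and if $h'\ge q^d$ answer no. Otherwise let $h'_t$ be the digits of $h'$.
\item Find by binary search the most significant position $t$ with $\sum_b r_{bt}\ne h'_t$. To test whether a set $J$ contains such a position, query the inner sums in
\[
\sum_{t\in J}\Bigl(\sum_b r_{bt}-h'_t\Bigr)^2=\sum_{b,b'}\sum_{t\in J}r_{bt}r_{b't}-2\sum_b\sum_{t\in J}r_{bt}h'_t+\sum_{t\in J}(h'_t)^2 .
\]
\item If there is no such position, answer yes. Otherwise query every $r_{bt}$ in that position, and answer whether their sum exceeds $h'_t$.
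\end{enumerate}
\end{subroutine}

The sums $\sum_b r_{bt}$ are less than $q$. They are therefore the digits of the remaining weight, and the answer is correct. Each inner sum depends on at most two blocks and has $O(s+\log d)$ bits. Hence the number of queries is $O(gde+g^2(s+\log d)\log d)$. Here $e$ and $\log d$ are $O(\log\log n)=O(s)$, while $s=\Theta(\sqrt{(\log n)/N})$ and $d=O(\sqrt{N\log n})$. This proves the following bound.

\begin{theorem}
For $N\le\log n/(\log\log n)^2$, the majority problem can be solved deterministically with $O(N^{3/2}\sqrt{\log n}\,\log\log n)$ queries.
\end{theorem}

\section{Lower bounds}

Our argument for deterministic algorithms compares two estimates. The first says that deleting the queries that read one or two items cannot greatly enlarge the set of inputs at a typical leaf. The second says that, for a correct algorithm with few queries, it must.

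\subsection{Components}

A \emph{system} on a set $U$ of items is a list of \emph{constraints}, each being a query together with a required answer. We denote its set of solutions by $L$. For $I\subseteq U$, let $Q_I$ be the set of constraints that read an item of $I$, and let $L^I\supseteq L$ be the set of solutions of all the other constraints. For $I=\{i\}$ we write $Q_i$ and $L^i$. The path to a leaf $\ell$ of a decision tree defines a system on $[n]$, whose solutions are the inputs reaching $\ell$. The first estimate is a form of Kraft's inequality.

\begin{lemma}\label{lem:kraft}
For every decision tree, set $I$ of items, and set $\mathcal A$ of inputs,
\[
\sum_\ell 2^{-|Q_I(\ell)|}\,|L^I(\ell)\cap\mathcal A|\le|\mathcal A| .
\]
\end{lemma}

\begin{proof}
Run the tree on $x$, but answer by a fair coin flip each query that reads an item of $I$. If $x\in L^I(\ell)$, the run reaches $\ell$ with probability $2^{-|Q_I(\ell)|}$. These probabilities sum to at most one. Now sum over $x\in\mathcal A$.
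\end{proof}

For a random bit $W$ and a random variable $Y$, define
\[
\bias(W\mid Y)=\sum_y\bigl|\Pr[Y=y,W=0]-\Pr[Y=y,W=1]\bigr| .
\]
Replacing $Y$ by a function of $Y$ cannot increase the bias. The \emph{deficiency} of a nonempty set $M\subseteq\{0,1\}^U$ is $|U|-\log|M|$.

\begin{lemma}\label{lem:bias}
Let $X$ be uniform on a set $M$ of deficiency $\Delta$. Then $\sum_{v\notin R}\bias(X_v\mid X_R)^2\le2\Delta$ for every $R\subseteq U$.
\end{lemma}

\begin{proof}
A bit with probabilities $(1\pm t)/2$ has entropy at most $1-t^2/2$. By Jensen's inequality, $H(X_v\mid X_R)\le1-\frac12\bias(X_v\mid X_R)^2$. Substitute this into $\log|M|\le|R|+\sum_{v\notin R}H(X_v\mid X_R)$.
\end{proof}

A \emph{labeling} $\gamma$ of a system gives a label to each item and each constraint. An item is \emph{kept} if every constraint reading it has the same label as the item, and is \emph{exposed} otherwise. Let $R(\gamma)$ be the set of exposed items. The \emph{component} $K_a(\gamma)$ is the set of kept items with label $a$. A constraint with label $a$ reads only items of $R(\gamma)\cup K_a(\gamma)$. Thus, once the exposed items are fixed, the solutions form a Cartesian product with one factor for each component.

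For $X$ as in Lemma~\ref{lem:bias}, let $\beta_v(\gamma)=\bias(X_v\mid X_{R(\gamma)})$ if $v$ is kept, and $\beta_v(\gamma)=0$ otherwise. Then every labeling satisfies
\begin{equation}\label{eq:bias}
\sum_v\beta_v(\gamma)^2\le2\Delta .
\end{equation}

\subsection{Deterministic algorithms}

Fix a tree that solves the majority problem, and a leaf for which $M=L\cap\layer$ is nonempty. Let $X$ be uniform on $M$, and let $\Delta$ be the deficiency of $M$. The weight of each component is pinned down by the exposed items.

\begin{lemma}\label{lem:pinned}
Suppose that $R,K,K'$ partition $[n]$ and that no constraint reads items of both $K$ and $K'$. Then $|X_K|$ and $|X_{K'}|$ are functions of $X_R$.
\end{lemma}

\begin{proof}
Let $x,y\in M$ agree on $R$. The input that agrees with $y$ on $K$ and with $x$ elsewhere satisfies every constraint. The leaf answers yes, so this input has weight at least $h=|x|$. Hence $|y_K|\ge|x_K|$, and equality holds by symmetry. The same applies to $K'$.
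\end{proof}

Now fix distinct items $i,j$ with $Q_i\cap Q_j=\emptyset$, and a labeling $\gamma$ with labels $1,2,3,4$. We move $i$ between the first two components and $j$ between the last two. For $a\in\{1,2\}$ and $b\in\{3,4\}$, obtain $\gamma^{ab}$ from $\gamma$ by giving label $a$ to $i$ and to all of $Q_i$, and label $b$ to $j$ and to all of $Q_j$. Put
\[
\epsilon=\beta_i(\gamma^{24})+\beta_i(\gamma^{14})+\beta_j(\gamma^{24})+\beta_j(\gamma^{23}).
\]

Let $P_a=K_a(\gamma^{ab})\setminus\{i\}$ and $P_b=K_b(\gamma^{ab})\setminus\{j\}$. The set $P_a$ does not depend on $b$, nor $P_b$ on $a$. Let $R$ consist of the items outside $P_1\cup\dots\cup P_4\cup\{i,j\}$. Two properties follow directly from the definitions.
\begin{enumerate}
\item[(i)] Constraints in $Q_i$ read only items of $R\cup P_1\cup P_2\cup\{i\}$, and those in $Q_j$ read only items of $R\cup P_3\cup P_4\cup\{j\}$. Any other constraint, with label $c$, reads only items of $R\cup P_c$.
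\item[(ii)] $R\subseteq R(\gamma^{ab})$ for all $a,b$, because $K_c(\gamma^{ab})\subseteq P_c\cup\{i,j\}$ for every label $c$.
\end{enumerate}
Write $Z_c=|X_{P_c}|$. By (i) and Lemma~\ref{lem:pinned}, there are functions $s,s'$ with
\begin{equation}\label{eq:sides}
Z_1+Z_2+X_i=s(X_R),\qquad Z_3+Z_4+X_j=s'(X_R).
\end{equation}
Let $p$ be the distribution of $Y=(X_R,Z_1,Z_3)$. For a triple $y=(\varphi,z,z')$ and an integer $d$, write $y+d$ for $(\varphi,z+d,z'-d)$.

\begin{lemma}\label{lem:shift}
For every integer $d$, we have $\sum_y\min(p(y),p(y+d))\ge1-|d|\epsilon$.
\end{lemma}

\begin{proof}
By (ii) and Lemma~\ref{lem:pinned}, the colors of the items exposed by $\gamma^{ab}$ determine $X_R$, $Z_a+X_i$, and $Z_b+X_j$. Together with \eqref{eq:sides}, this shows that
\begin{itemize}
\item those exposed by $\gamma^{24}$ determine $(X_R,Z_1,Z_3)$,
\item those exposed by $\gamma^{14}$ determine $(X_R,Z_1+X_i,Z_3)$, and
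\item those exposed by $\gamma^{23}$ determine $(X_R,Z_1,Z_3+X_j)$.
\end{itemize}
Let $p_c(y)=\Pr[Y=y,X_i=c]$, and let $T$ translate a function of $y$ by one in the coordinate $z$. The first two statements give $\|p_0-p_1\|_1\le\beta_i(\gamma^{24})$ and $\|p_0-Tp_1\|_1\le\beta_i(\gamma^{14})$. By the triangle inequality, $T$ moves each of $p_0$ and $p_1$ by at most the sum of these two numbers. Thus $\|p-Tp\|_1\le2\beta_i(\gamma^{24})+2\beta_i(\gamma^{14})$.

In the same way, the first and third statements show that translating $z'$ by one moves $p$ by at most $2\beta_j(\gamma^{24})+2\beta_j(\gamma^{23})$. Therefore $\sum_y|p(y)-p(y+d)|\le2|d|\epsilon$, which is equivalent to the claim.
\end{proof}

Let $\rho=|L^{\{i,j\}}\cap\layer|/|M|$. This ratio does not depend on $\gamma$.

\begin{lemma}\label{lem:count}
We have $\rho\epsilon\ge1$.
\end{lemma}

\begin{proof}
Let $\varphi$ be a possible value of $X_R$. By (i), the members of $L^{\{i,j\}}$ that equal $\varphi$ on $R$ form a product $F\times G$. Here $F$ is a set of colorings of $P_1\cup P_3$, and $G$ is a set of colorings of $P_2\cup P_4\cup\{i,j\}$. For $y=(\varphi,z,z')$, define
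\begin{itemize}
\item $u(y)$, the number of members of $F$ with weight $z$ on $P_1$ and $z'$ on $P_3$, and
\item $v(y)$, the number of members of $G$ with weight $s(\varphi)-z$ on $P_2\cup\{i\}$ and $s'(\varphi)-z'$ on $P_4\cup\{j\}$.
\end{itemize}
For other $\varphi$, put $u=v=0$. By \eqref{eq:sides}, $u(y)v(y)\ge|M|p(y)$.

Combining a coloring counted by $u(y+d)$ with one counted by $v(y)$ gives a member of $L^{\{i,j\}}$ of weight $|\varphi|+s(\varphi)+s'(\varphi)=h$. The resulting input determines $y$ and $d$. Averaging the terms for $d$ and $-d$, and using the inequality of arithmetic and geometric means, we obtain
\begin{align*}
\rho|M|&\ge\sum_{d,y}\frac{u(y+d)v(y)+u(y)v(y+d)}2
\ge|M|\sum_{d,y}\sqrt{p(y)p(y+d)}\\
&\ge|M|\sum_{d\in\mathbb Z}\max(0,1-|d|\epsilon),
\end{align*}
where the last step is Lemma~\ref{lem:shift}. Since $\rho$ is finite, $\epsilon>0$. With $D=\lfloor1/\epsilon\rfloor$, the last sum equals $2D+1-\epsilon D(D+1)$. This is at least $1/\epsilon$, because $(1/\epsilon-D)(D+1-1/\epsilon)\ge0$.
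\end{proof}

Now choose all labels independently and uniformly, and put $b_v=\E_\gamma\,\beta_v(\gamma)^2$. By \eqref{eq:bias}, $\sum_vb_v\le2\Delta$.

\begin{lemma}\label{lem:ratio}
With $c=|Q_i|+|Q_j|$, we have $\rho\cdot2^{c+3}\bigl(\sqrt{b_i}+\sqrt{b_j}\bigr)\ge1$.
\end{lemma}

\begin{proof}
The labeling $\gamma^{ab}$ is distributed as $\gamma$ conditioned on an event of probability $4^{-(c+2)}$. So $\E\,\beta_v(\gamma^{ab})^2\le4^{c+2}b_v$, and hence $\E\,\beta_v(\gamma^{ab})\le2^{c+2}\sqrt{b_v}$. Apply this to the four terms of $\epsilon$, and take the expectation in Lemma~\ref{lem:count}.
\end{proof}

It remains to average over the leaves.

\begin{theorem}\label{thm:det}
Every decision tree for the majority problem makes at least $\frac1{64}N\min(\log k,N)$ queries in expectation on a uniformly random input from $\layer$. The same therefore holds for zero-error randomized algorithms.
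\end{theorem}

\begin{proof}
Let $m$ be the expected number of queries. On an input from $\layer$ every black item must be read, so $m\ge N/2$. This proves the theorem for $k\le2^{32}$. Suppose that $k>2^{32}$ and that $m$ is smaller than claimed.

Let $\ell$ be the leaf reached by the random input. Its entropy is at most its expected depth $m$. Hence the deficiency of its set $M$ satisfies
\[
\E\,\Delta=n-\log|\layer|+H(\ell)\le\Delta_0,\qquad\text{where }\Delta_0=m+\log(n+1).
\]
Choose $i,j\in[n]$ uniformly and independently of each other and of $\ell$. Let $\mathcal G$ be the event that $i\ne j$ and $Q_i\cap Q_j=\emptyset$. It fails with probability at most $1/n+m/N^2\le1/2$. Write $\sigma=\sqrt{b_i}+\sqrt{b_j}$. Since $\E\,c\le2m/N$ and $\E\,b_i=\E\,b_j\le2\Delta_0/n$, we have
\[
\E[c\mid\mathcal G]\le4m/N,\qquad \E[\sigma\mid\mathcal G]\le4\sqrt{\Delta_0/n}.
\]

Lemma~\ref{lem:kraft}, with $\mathcal A=\layer$, gives $\E[2^{-|Q_i\cup Q_j|}\rho]\le1$. On $\mathcal G$, Lemma~\ref{lem:ratio} bounds the quantity inside this expectation from below by $4^{-c}/(8\sigma)$, which is a convex function of $(c,\sigma)$. By Jensen's inequality,
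\[
1\ge\frac12\cdot\frac{2^{-8m/N}}{32\sqrt{\Delta_0/n}},\qquad\text{so}\qquad \Delta_0\ge n\,2^{-12-16m/N}\ge2^{-12}\,n\,k^{-1/4}.
\]
On the other hand $\log(n+1)\le N\log(k+1)$, so $\Delta_0\le2N\log(k+1)$. Together these give $k^{3/4}\le2^{13}\log(k+1)$, which is false for $k>2^{32}$.
\end{proof}

\subsection{Threshold queries}

For threshold queries, the remaining range of $k$ yields to an elementary count of the queries that hold with equality. Arguments of this kind are familiar from depth-two majority circuits~\cite{KP}.

\begin{theorem}
For $k\le n/4$, every deterministic algorithm for the majority problem that uses threshold queries makes $\Omega(N\log k)$ queries in the worst case.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:det} we may assume that $N<\log k$. We may also assume that $n$ is large and that the depth $m$ is at most $\log^2n$. Call a query $(S,t)$ \emph{tight} for $x$ if $|x_S|=t$. For $x\in\layer$, every black item belongs to a tight query on the path of $x$, as otherwise it could be turned white unnoticed.

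Put $g=\lfloor N/4\rfloor$. Any $g$ queries miss at least $n/4$ black items. So we can greedily choose $g$ tight queries on the path, each containing at least $n/(4m)$ items that are not in the previously chosen ones. The tree has at most $2^mm^g$ sequences of $g$ queries that lie on a common path.

Fix one such sequence with this property of new items, and let $x$ be uniform on $\layer$. Given the colors in the earlier sets, the weight of the new items of the next set is hypergeometric with variance $\Omega(n/m)$. It therefore takes any one value with probability $O(\sqrt{m/n})$. Thus $1\le2^m\bigl(O(m^{3/2}/\sqrt n)\bigr)^g$, and $m=\Omega(g\log n)$.
\end{proof}

\section{Lower bounds for bounded error}

When errors are allowed, the weights of the components are no longer pinned down. We replace them by phases, and proceed in three stages:
\begin{enumerate}
\item Move one item between two components, to show that a system which predicts the phase of its weight has a large ratio $|L^i|/|L|$.
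\item Use many components to show that a shallow tree cannot predict the phase.
\item Express the majority problem near its threshold in terms of phases.
\end{enumerate}
Until Theorem~\ref{thm:rand}, assume that $k$ exceeds a sufficiently large absolute constant and that $n\ge k^7$. Put
\[
m=10^{-4}N\log k,\qquad C=2\cdot10^{-4}\log k,\qquad \eta=k^{-0.02}.
\]
Fix an angle $\theta$ with $k/\sqrt n\le\theta\le k^{-0.4}$, and let $\omega=\exp(\theta\sqrt{-1})$. An item is \emph{light} if at most $C$ constraints read it. A system is \emph{loose} if it has at least $nk^{-0.01}$ light items and its solution set is nonempty with deficiency at most $nk^{-0.99}$.

\subsection{Moving one item}

Let $X$ be a uniformly random solution of a loose system on $U$, and suppose that $|\E\,\omega^{|X|}|\ge\eta$.

\begin{lemma}\label{lem:phases}
For at least half of the light items $i$, there are a partition $U=R\cup A\cup B\cup\{i\}$ and complex random variables $\xi,\zeta$ of modulus at most one such that:
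\begin{enumerate}
\item[(a)] no constraint outside $Q_i$ reads items of both $A$ and $B$;
\item[(b)] $\zeta$ is a function of $(X_R,X_A)$, and $\xi$ is a function of $(X_R,X_B)$;
\item[(c)] $\bias(X_i\mid X_R,\xi)$ and $\bias(X_i\mid X_R,\zeta)$ are at most $\beta=O(k^{-0.48})$;
\item[(d)] $\E|\xi-\omega^{X_i}\zeta|\le\tau=O(\theta k^{-0.49})$, and $\E|\xi|\ge\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a labeling $\gamma$ with labels $1$ and $2$, define
\[
F_\gamma=\E\bigl[\omega^{|X|}\bigm|X_{U\setminus K_1(\gamma)}\bigr],\qquad \Phi(\gamma)=\E|F_\gamma|^2\in[0,1].
\]
Changing a label from $2$ to $1$ can only enlarge $K_1$, and so can only decrease $\Phi$.

Give each item and each constraint label $1$ independently with probability $p$. For an item or constraint $z$, let $\delta_z\ge0$ be the expected difference between the values of $\Phi$ with $z$ labeled $2$ and with $z$ labeled $1$. The derivative of $\E\,\Phi$ with respect to $p$ is $-\sum_z\delta_z$ (the Margulis--Russo formula). So we can fix $p\in[1/3,2/3]$ with $\sum_z\delta_z\le3$.

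For a light item $i$, obtain $\gamma^a$ by giving label $a$ to $i$ and to all of $Q_i$. Since $F_{\gamma^1}$ is a conditional expectation of $F_{\gamma^2}$,
\[
\tau_i(\gamma)^2:=\E|F_{\gamma^1}-F_{\gamma^2}|^2=\Phi(\gamma^2)-\Phi(\gamma^1).
\]
Pass from $\gamma^2$ to $\gamma^1$ one label at a time. In the step that changes $z$, at most $C$ other labels are fixed, so the expected decrease of $\Phi$ is at most $3^C\delta_z$. Each constraint reads at most $k$ items. Summing over light items, and using \eqref{eq:bias} for the second inequality, we get
\[
\sum_i\E_\gamma\,\tau_i(\gamma)^2\le3^{C+1}k,\qquad \sum_i\E_\gamma\,\beta_i(\gamma^a)^2\le3^{C+1}\cdot2nk^{-0.99}\quad(a=1,2).
\]
We have $3^C\le k^{0.001}$, and there are at least $nk^{-0.01}$ light items. By Markov's inequality, for at least half of them some $\gamma$ has both $\tau_i(\gamma)=O(k^{0.51}/\sqrt n)=O(\theta k^{-0.49})$ and $\beta_i(\gamma^1)+\beta_i(\gamma^2)=O(k^{-0.48})$.

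For such $i$ and $\gamma$, let $A=K_1(\gamma^1)\setminus\{i\}$ and $B=K_2(\gamma^2)\setminus\{i\}$, and let $R$ contain the remaining items other than $i$. Then (a) holds, and
\[
R(\gamma^1)=R\cup\bigl(B\setminus K_2(\gamma^1)\bigr),\qquad R(\gamma^2)=R\cup\bigl(A\setminus K_1(\gamma^2)\bigr).
\]
Put $\xi=F_{\gamma^1}\,\omega^{-|X_B|}$ and $\zeta=F_{\gamma^2}\,\omega^{-|X_B|-X_i}$. The two components of any labeling $\gamma$ are independent given its exposed items. So $F_\gamma$ is $\omega^{|X_{K_2(\gamma)}|}$ times a function of $X_{R(\gamma)}$. It follows that $\xi$ is a function of $X_{R(\gamma^1)}$ and $\zeta$ is a function of $X_{R(\gamma^2)}$, giving (b) and (c). Finally, $|\xi-\omega^{X_i}\zeta|=|F_{\gamma^1}-F_{\gamma^2}|$ and $\E|\xi|\ge|\E F_{\gamma^1}|\ge\eta$, giving (d).
\end{proof}

\begin{lemma}\label{lem:spread}
Every item $i$ as in Lemma~\ref{lem:phases} satisfies $|L^i|\ge k^{1/4}|L|$.
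\end{lemma}

\begin{proof}
We first show that the distribution of $\xi$ is almost invariant under rotation. Put $w=\eta\theta/100$, so that $\tau/w=O(k^{-0.47})$. Let $f:\mathbb C\to[0,1]$ be $(1/w)$-Lipschitz; it may depend on $X_R$. Write $\mathbf 1_c$ for the indicator of $X_i=c$, and consider the sequence
\[
\E f(\xi),\quad2\E[f(\xi)\mathbf 1_1],\quad2\E[f(\omega\zeta)\mathbf 1_1],\quad2\E[f(\omega\zeta)\mathbf 1_0],\quad2\E[f(\omega\xi)\mathbf 1_0],\quad\E f(\omega\xi).
\]
By (c), the first, third, and fifth steps change the value by at most $\beta$, $2\beta$, and $\beta$. By (d), the other two together change it by at most $2\tau/w$. Thus
\begin{equation}\label{eq:rotate}
|\E f(\xi)-\E f(\omega\xi)|\le4\beta+2\tau/w=O(k^{-0.47}).
\end{equation}

Put $D=k^{0.3}$ and $T=\lfloor k^{0.4}\rfloor$, and tile the plane by a grid of half-open squares of side $w$. Given the value of $X_R$, call a square \emph{crowded} if it contains a point of modulus at least $\eta/2$, and contains $\xi$ with conditional probability more than $1/D$. There are at most $D$ crowded squares. Let $f(z)=\max(0,1-\operatorname{dist}(z)/w)$, where $\operatorname{dist}(z)$ is the distance to their union.

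The points within distance $w$ of a crowded square form a set of diameter less than $4w$, and have modulus at least $\eta/4$. A rotation by an angle in $[\theta,1]$ moves any such point by at least $\eta\theta/8>4w$. As $T\theta\le1$, it follows that $\sum_{t=0}^{T-1}f(\omega^tz)\le D$ for every $z$. Applying \eqref{eq:rotate} to the rotations of $f$, we find that $\xi$ lies in a crowded square with probability at most
\[
\E f(\xi)\le D/T+T\cdot O(k^{-0.47})=O(k^{-0.07})=o(\eta).
\]

By (c) and (d), $\Pr[X_i=0,\ |\xi|\ge\eta/2]\ge\eta/4-\beta/2$ and $\Pr[X_i=0,\ |\xi-\zeta|>w]\le\tau/w$. So with probability at least $\eta/5$ we have $X_i=0$, $|\xi|\ge\eta/2$, $|\xi-\zeta|\le w$, and the square of $\xi$ is not crowded. In this event there are nine possible offsets between the squares of $\xi$ and $\zeta$. Restricting to the most common offset gives a set $E\subseteq L$ with $|E|\ge\eta|L|/45$.

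We use a subscript $\varphi$ to restrict a set to the inputs with $x_R=\varphi$. Let $E_{\varphi,s}$ be the part of $E_\varphi$ on which $\xi$ lies in square $s$, so that $|E_{\varphi,s}|\le|L_\varphi|/D$. Let $A_s$ and $B_s$ be its projections onto $A$ and $B$. By (b), the sets $A_s$ are disjoint, and so are the sets $B_s$. By (a), any member of any $A_s$ and any member of any $B_{s'}$ combine with $\varphi$ and $x_i=0$ to form a member of $L^i$. By the Cauchy--Schwarz inequality,
\[
|L^i_\varphi|\ge\sum_s|A_s|\sum_s|B_s|\ge\Bigl(\sum_s\sqrt{|E_{\varphi,s}|}\Bigr)^2\ge\frac{D\,|E_\varphi|^2}{|L_\varphi|}.
\]
Summing over $\varphi$ and using the same inequality again gives $|L^i|\ge D|E|^2/|L|\ge k^{0.26}|L|/45^2\ge k^{1/4}|L|$.
\end{proof}

\subsection{Many components}

From now on $X$ is uniform on $\{0,1\}^n$, and $\ell$ is the leaf that it reaches in a fixed tree of depth at most $m$.

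\begin{lemma}\label{lem:fourier}
We have $\E\bigl|\E[\omega^{|X|}\mid\ell]\bigr|\le3k^{-5}$.
\end{lemma}

\begin{proof}
At each leaf, at least $n/2$ items are light. Label the system of the leaf uniformly at random with $r=500$ labels. The number of light items in a given component has expectation at least $\frac n2r^{-(C+1)}\ge2nk^{-0.01}$. Its variance is at most $n(Ck+1)$, because items that share no constraint behave independently. By Chebyshev's inequality, some labeling puts at least $nk^{-0.01}$ light items in every component. Fix one such labeling for each leaf.

A \emph{fiber} is a nonempty set consisting of all inputs with a given leaf and given colors on the exposed set $R$ of that leaf. It is the product of the solution sets $L_1,\dots,L_r$ of systems on the $r$ components. Let $\psi_a$ be the average of $\omega^{|x|}$ over $x\in L_a$. The quantity to be bounded is at most the expectation of $\prod_a|\psi_a|$ over the fiber of $X$.

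If the deficiencies of the $L_a$ sum to $\Delta$, the fiber has probability $2^{-|R|-\Delta}$. There are at most $2^m$ leaves, each with at most $2^{|R|}$ fibers. So the fibers with $\Delta>m+5\log k$ have total probability at most $k^{-5}$. In every other fiber, all $r$ systems are loose. Call one of these other fibers \emph{bad} if $\prod_a|\psi_a|\ge k^{-5}$. It suffices to show that the bad fibers have total probability at most $k^{-5}$.

Choose $i_1,\dots,i_r\in[n]$ independently and uniformly, and let $I=\{i_1,\dots,i_r\}$. Let $\rho_I$ be the number of members of $L^I$ with the fiber's colors on $R$, divided by the size of the fiber. By Lemma~\ref{lem:kraft}, for each $I$ the expectation of $2^{-|Q_I|}\rho_I$ over the fiber of $X$ is at most one.

In a bad fiber, at least $250$ components have $|\psi_a|\ge\eta$, since $\eta^{250}=k^{-5}$. With probability at least $(k^{-0.01}/2)^r=2^{-500}k^{-5}$, each $i_a$ is a light item of component $a$, and satisfies Lemma~\ref{lem:spread} whenever $|\psi_a|\ge\eta$. In that case
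\[
2^{-|Q_I|}\ge2^{-rC}=k^{-0.1},\qquad \rho_I=\prod_a\frac{|L_a^{i_a}|}{|L_a|}\ge k^{62}.
\]
So in every bad fiber the average of $2^{-|Q_I|}\rho_I$ over $I$ exceeds $k^5$. The result follows from Markov's inequality.
\end{proof}

\subsection{Inputs near the threshold}

Put $\sigma=\sqrt n/k^3\ge\sqrt k$. For an input $x$, let $u=|x|-h+\frac12$ and $\alpha(x)=u\exp(-u^2/2\sigma^2)$. Then $\alpha(x)$ is positive exactly when $|x|\ge h$. Let $\mu$ be the distribution on inputs that is proportional to $|\alpha|$.

\begin{lemma}\label{lem:window}
A tree of depth at most $m$ is correct with probability at most $\frac12+O(1/k)$ under $\mu$.
\end{lemma}

\begin{proof}
Let $g(x)=\pm1$ be the output of the tree. Under $\mu$, the probability of success minus the probability of failure is $\E[g(X)\alpha(X)]/\E|\alpha(X)|$. The values $u\in[\sigma,2\sigma]$ show that the denominator is $\Omega(\sigma^2/\sqrt n)=\Omega(\sigma k^{-3})$. For the numerator, we use the Fourier representation
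\[
\alpha(x)=\frac{\sigma^3}{\sqrt{2\pi}}\int_{-\infty}^{\infty}\theta\sin(\theta u)\,e^{-\sigma^2\theta^2/2}\,d\theta .
\]
Since $g$ depends only on the leaf, Lemma~\ref{lem:fourier} gives $|\E[g\sin(\theta u)]|\le3k^{-5}$ for $k/\sqrt n\le|\theta|\le k^{-0.4}$. For smaller and larger $|\theta|$ we bound this expectation by one. Integrating over the small, middle, and large values in turn bounds the numerator by
\[
\sigma^3k^2/n+6\sigma k^{-5}+2\sigma\exp(-k^{0.2}/2)=O(\sigma k^{-4}).\qedhere
\]
\end{proof}

A padding argument removes the assumption that $n\ge k^7$.

\begin{theorem}\label{thm:rand}
Every randomized algorithm that solves the majority problem with error at most $1/3$ on each input makes $\Omega(N\log\min(k,N))$ queries in the worst case.
\end{theorem}

\begin{proof}
On an input from $\layer$, each black item must be read with probability at least $1/3$. So $\Omega(N)$ queries are needed, and we may assume that both $k$ and $N$ are large. If $N\ge k^6$, the theorem follows from Lemma~\ref{lem:window} by averaging over the random choices of the algorithm.

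Otherwise, we may assume that the algorithm makes at most $N\log N$ queries. Let $k'=\lfloor N^{1/7}\rfloor<k$, and let $n'$ be the largest integer that is at most $Nk'/22$ and has the same parity as $n$. Then $(k')^7\le n'\le n/22$. Given $n'$ items, add equally many black and white items to make $n$ in all, permute them at random, and run the algorithm.

Condition on the padded input and on the random choices of the algorithm; this fixes all the queries. The original items of each color occupy a uniformly random subset of the at least $n/4$ positions of that color. So a given query reads $k'$ or more original items with probability at most
\[
\binom{k}{k'}\Bigl(\frac{4n'}{n}\Bigr)^{k'}\le\Bigl(\frac{4e}{22}\Bigr)^{k'}\le2^{-k'}.
\]
We abort if this ever happens, which has probability at most $2^{-k'}N\log N=o(1)$. The result is an algorithm for $n'$ items, with queries of size at most $k'$ and error at most $0.4$. By Lemma~\ref{lem:window} it makes $\Omega((n'/k')\log k')=\Omega(N\log N)$ queries.
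\end{proof}

\section{Conclusions}

We have determined, up to a constant factor, the number of one-bit local queries needed to find the majority. The bounds are tight for deterministic and zero-error algorithms when $n\ge k\log k$, for deterministic threshold queries when $k\le n/4$, and for bounded error when $k\le n^{1-\varepsilon}$. In these ranges, nothing is substantially better than counting the black items one block at a time.

Our results do not settle the case of arbitrary queries with $N<\log n$. There the deterministic lower bound is $\Omega(N^2)$, and the upper bound is $N^{3/2}\sqrt{\log n}$ times a power of $\log\log n$. This range resembles number-on-the-forehead communication, since every pair of items may share a query. The bounded-error complexity for $k=n^{1-o(1)}$ also remains open, as does the leading constant in every range.

\end{document}
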